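\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\osc}{\|H_t\|_{\operatorname{osc}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The persistence of Reeb chords by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without barcodes, of a lower bound of Dimitroglou Rizell and Sullivan on the number of Reeb chords between a Legendrian and its image under a contact isotopy. The proof carries a single matrix along the isotopy. If the Chekanov--Eliashberg algebra is augmented only below a finite level $l$, and the oscillation is at least $l/2$, our bound can contain a correction term that is absent from the original statement. An algebraic example shows that the original argument has a gap in this range.
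\end{abstract}

\maketitle

\section{Introduction}

Chekanov proved that the Arnold bound on Lagrangian intersections holds even for displaceable Lagrangians, as long as the Hamiltonian isotopy has small Hofer norm \cite{Chekanov}. Dimitroglou Rizell and Sullivan gave a Legendrian version \cite[Theorem 1.1]{DRS}. There each Betti number has its own threshold, and the Chekanov--Eliashberg algebra needs an augmentation only below some action level $l$. Their proof attaches two families of barcodes to each homology class and follows an infinite bar through all crossings of Reeb chord lengths.

In this article we replace the barcodes with one observation. To cancel a dying pair of chords, it suffices to know those entries of the linearized differential which lower the action by less than some $r>0$. If $r$ shrinks as fast as action differences can, then an entry that has been forgotten is never needed again. So we write down a matrix at time zero and transport it by conjugation and Gaussian elimination. It does not have to square to zero, and crossings play no role.

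We recover the bound of \cite{DRS} when the oscillation is less than $l/2$ (hence whenever the full algebra is augmented), when all Betti numbers are counted, and for knots. In the remaining cases we subtract the number of certain exceptional chords. \emph{When such chords exist, we fall short of the published statement.} Section \ref{sec:example} shows that the published proof has a gap in this situation, and that the formal properties on which it rests do not imply its conclusion. Two smaller differences are recorded in Remark \ref{rmk:differences}.

\subsection{Background}

Let $(P,d\lambda)$ be an exact symplectic manifold with finite geometry at infinity, and give $P\times\R_z$ the contact form $\alpha=dz+\lambda$. Fix a closed Legendrian $\Lambda$ of dimension $n\ge1$ and an almost complex structure, both generic in the sense of \cite{EES07,Duality}. The field $\kk$ is $\Z_2$, or may be $\Q$ or $\Z_p$ if $\Lambda$ is spin.

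The Chekanov--Eliashberg algebra $(\A(\Lambda),\partial)$ is freely generated by the Reeb chords $c$ of $\Lambda$. These have a {\bf length} $\ell(c)>0$ and a degree $|c|$ in a cyclic group; equalities of degrees are read in this group. The length of a word is the sum of the lengths of its letters, and $\partial$ decreases length by Stokes' theorem. For $0<l\le\infty$, the chords shorter than $l$ generate a sub-DGA $\A^l(\Lambda)$. An {\bf augmentation} of it is a graded unital DGA morphism to $\kk$. If $\Lambda$ is disconnected, we require augmentations to vanish on chords that join different components.

A compactly supported contact Hamiltonian $H_t$, $t\in[0,1]$, has a flow $\phi^t$ and an {\bf oscillation}
\[
\osc=\int_0^1(\max H_t-\min H_t)\,dt.
\]
A point of $\Lambda\cap\phi^1(\Lambda)$ counts as a chord of length zero.

Let $\M^k(c)$ be the space of holomorphic disks of formal dimension $k$ in the symplectization, with boundary on $\R\times\Lambda$, one positive puncture at $c$, and any number of negative punctures. Thus $\M^1(c)$ defines $\partial c$. By \cite{Lifting} these disks can equally be studied in $P$. Following \cite{DRS}, put
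\[
\tilde\sigma_k=\min\{\ell(c);\ \M^k(c)\neq\emptyset\},\qquad
\sigma_0=\sigma_n=\tilde\sigma_n,\qquad
\sigma_k=\min\{\tilde\sigma_k,\tilde\sigma_{n-k}\}\quad(0<k<n),
\]
where $\min\emptyset=\infty$.

\subsection{Results}

Fix $l$, $H_t$ and a nonempty subset $K\subset\{0,\ldots,n\}$. Call a chord $a$ of $\Lambda$ {\bf exceptional} if there is a chord $e$, possibly equal to $a$, for which all of the following hold:
\begin{itemize}
\item $\ell(a),\ell(e)\le\osc$, while $\ell(a)+\ell(e)\ge l$;
\item $|a|=k$ and $|e|=n-k$ for some $k\in K$;
\item $\M^j(a)\cup\M^j(e)\neq\emptyset$ for some $1\le j\le n$.
\end{itemize}
Let $\delta$ be the number of exceptional chords.

\begin{thm}\label{thm:main}
Assume that $\A^l(\Lambda)$ has an augmentation to $\kk$, that
\[
\osc<\min\{l,\sigma_k\}\quad\text{for all }k\in K,
\]
and that $\phi^1(\Lambda)$ is transverse to the Reeb flow of $\Lambda$. Then at least
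\[
\sum_{k\in K}\dim H_k(\Lambda;\kk)-\delta
\]
Reeb chords of length at most $\osc$ run between $\Lambda$ and $\phi^1(\Lambda)$. Moreover, $\delta=0$ in each of the following cases:
\begin{enumerate}
\item $\osc<l/2$, for instance $l=\infty$;
\item for each $k\in K$, one of the degrees $k$ and $n-k$ contains no chord of length at most $\osc$;
\item $K=\{0,\ldots,n\}$, or $n=1$.
\end{enumerate}
\end{thm}

The three cases rule out the three conditions on an exceptional chord, in the same order. The statement in \cite{DRS} is the one without $\delta$, where $K$ indexes the $i+1$ largest of the numbers $\sigma_k$.

\begin{rmk}\label{rmk:differences}
(a) In \cite{DRS} the chords are said to have length less than $\osc$. This must be read as ``at most.'' Indeed, take the zero section of $J^1S^1$ and let $H_t$ be a cut-off of a positive Morse function $f$ on $S^1$ with two critical points. One of the two resulting chords has length $\max f=\osc$.

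(b) Our convention for disconnected $\Lambda$ is not stated in \cite{DRS}. It is needed there as well, for the cancellation of triangles recalled in Section \ref{sec:twocopy}. It is no restriction in case (3), where we can take $l=\tilde\sigma_1$ and the augmentation that vanishes on all chords.
\end{rmk}

\subsection{Related results}

The geometric plan of the proof is that of \cite{DRS}. We isotope one component of a two-copy link, and we let the level of the augmentation and an action window shrink with the oscillation. We use the same two analytic inputs: the bifurcation analysis of Ekholm, Etnyre and Sullivan \cite{EES05,EES05o,EES07}, and the description of the two-copy by Ekholm, Etnyre and Sabloff \cite{Duality}. No result of \cite{DRS} is used. Gaussian elimination for chain complexes is standard; see e.g.\ \cite{BarNatan}. Factoring the identity of $H_*(\Lambda)$ through the span of the chords is in the spirit of \cite{Chekanov}.

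Bounds by the full sum of Betti numbers appear in \cite{Akaho,AsanoIke,DRS1,Oh}. Li \cite{Li} proves a degree-by-degree bound in jet spaces by microlocal methods. He assumes that a sheaf exists, which is the analogue of $l=\infty$, and his thresholds are the shortest chord lengths in degrees $k$ and $n-k$. Dimitroglou Rizell and Sullivan later obtained a different bound in more general contact manifolds, using barcodes of a Rabinowitz--Floer complex \cite{DRS3}.

\section{Models of filtered maps in an action window}\label{sec:algebra}

This section is linear algebra. A {\bf filtered space} is a finite-dimensional graded vector space $C$ with a homogeneous basis of {\bf generators} $x$, each with an {\bf action} $\act(x)\in\R$. The {\bf drop} of a matrix entry $\langle Fx,y\rangle$ is $\act(x)-\act(y)$. A map is {\bf filtered} if its entries of negative drop vanish. We write $F\equiv_rG$ if $F$ and $G$ agree in all entries of drop less than $r$. This relation is preserved under composition with filtered maps.

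For an interval $W$, let $C_W$ be the span of the generators with action in $W$. Passing to the submatrix on $C_W$ respects the composition of filtered maps.

\subsection{Models and their defect}

Fix a finite-dimensional vector space $V$ with a basis, and a set $K$ of degrees. Let $d$ be a filtered endomorphism of $C$. We do not assume that $d^2=0$.

\begin{dfn}\label{dfn:model}
Given parameters $m\le M$ and $r>0$, put $W=(m-r,M+r)$. A {\bf model} for $(C,d)$ is an endomorphism
\[
X=\begin{pmatrix}D&i\\ p&*\end{pmatrix}\quad\text{of }C_W\oplus V
\]
with the following properties.
\begin{itemize}
\item[(M1)] $D\equiv_r d$ on $C_W$. In particular $D$ is filtered.
\item[(M2)] The image of $i$ lies in the span of the generators of action at most $M$, and $p$ vanishes on the generators of action less than $m$.
\end{itemize}
Let $\Pi$ be the coordinate projection onto the generators of $C_W$ with degree in $K$, and let $\Pi_V$ be the projection onto $V$. The {\bf defect} of $X$ is the rank of
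\[
R(X)=X\Pi X-\Pi_V.
\]
\end{dfn}

For example, if $D^2=0$, and $i$ and $p$ are chain maps supported in degrees $K$ with $pi=\id$, then the defect is zero.

\begin{lma}\label{lma:count}
If $(C,d)$ has a model of defect at most $\delta$, then at least $\dim V-\delta$ generators have action in $[m,M]$.
\end{lma}

\begin{proof}
One block of $R(X)$ is $p\Pi i-\id_V$, so $p\Pi i$ has rank at least $\dim V-\delta$. By (M2) this map factors through $C_{[m,M]}$.
\end{proof}

\subsection{Bifurcations of models}

Let $(S,d_S)$ denote a filtered space with two generators $a,b$ of equal action, where $d_Sa=b$ and $d_Sb=0$.

\begin{prp}\label{prp:model}
If $(C,d)$ has a model of defect at most $\delta$, then so does $(C',d')$ in each of the following cases. The parameters change only in the first.
\begin{itemize}
\item {\bf Motion:} $(C',d')$ is $(C,d)$ with new actions for which $d$ is still filtered. The new parameters have $r'>0$, and the increments satisfy
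\[
\Delta m\le\Delta\act(x)\le\Delta M\ \text{ for all }x,\qquad \Delta r=\Delta m-\Delta M\le0.
\]
\item {\bf Change of basis:} There is a degree-preserving isomorphism $\varphi\colon C'\to C$ such that $\varphi^{\pm1}$ are filtered and $\varphi d'\equiv_rd\varphi$.
\item {\bf Birth:} $(C',d')=(C,d)\oplus(S,d_S)$.
\item {\bf Death:} $(C,d)=(C',d')\oplus(S,d_S)$.
\end{itemize}
\end{prp}

\begin{proof}
Let $X$ be the given model.

\emph{Motion.} None of the quantities
\[
\act(x)-\act(y)-r,\qquad M-\act(x),\qquad \act(x)-m
\]
decreases. Hence $X$ satisfies (M1) and (M2) for the new data, on the old set of generators. In particular $D$ is filtered for the new actions $\act'$. Also, neither $\act(x)-(M+r)$ nor $(m-r)-\act(x)$ decreases, so no generator enters the window. Let $X'$ be obtained from $X$ by deleting the generators that have left it.

Suppose that $\langle X\xi,y\rangle\langle Xy,\zeta\rangle\neq0$, where $y$ is a generator and $\xi,\zeta$ are basis vectors of $C'_{W'}\oplus V$. The first factor bounds $\act'(y)$ from above by $\act'(\xi)$ or by $M'$. The second bounds it from below by $\act'(\zeta)$ or by $m'$. So $y$ was not deleted, and $R(X')$ is a submatrix of $R(X)$.

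\emph{Change of basis.} Conjugate $X$ by the direct sum of $\id_V$ and the submatrix of $\varphi$ on the window. This preserves (M1) and (M2), and it conjugates $R(X)$.

\emph{Birth.} If the action of $a$ and $b$ lies outside $W$, keep $X$. Otherwise take $X'=X\oplus d_S$, for which $R(X')=R(X)\oplus0$.

\emph{Death.} Again we may assume that $a,b\in C_W$. Since $r>0$, (M1) gives $\langle Xa,b\rangle=1$. Let $h$ send $b$ to $a$ and all other basis vectors of $C_W\oplus V$ to zero. Put
\[
\tilde X=X-XhX=(1-Xh)X=X(1-hX).
\]
Since $h\Pi_V=\Pi_Vh=0$, we have
\[
R(\tilde X)=(1-Xh)\,R(X)\,(1-hX).
\]
Let $X'$ be obtained from $\tilde X$ by deleting $a$ and $b$. The column $a$ and the row $b$ of $\tilde X$ vanish, so no term of $\tilde X\Pi\tilde X$ passes through $a$ or $b$. Thus $R(X')$ is a submatrix of $R(\tilde X)$, and its rank is at most $\delta$.

The off-diagonal blocks of $\tilde X$ are $(1-Dh)i$ and $p(1-hD)$. They satisfy (M2) because $D$ and $h$ are filtered. For generators $x,y$ of $C'_W$, the entry $\langle Dx,y\rangle$ has changed by $-\langle Dx,b\rangle\langle Da,y\rangle$. Suppose this is nonzero. As $\langle dx,b\rangle=0$, (M1) forces $\act(x)-\act(b)\ge r$. As $D$ is filtered, $\act(y)\le\act(a)=\act(b)$. So only entries of drop at least $r$ have changed, which proves (M1).
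\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first show that models persist along an isotopy of a two-component link. We then construct a model for the two-copy of $\Lambda$.

Let $L_t=L_t^-\sqcup L_t^+$ be an isotopy of closed Legendrians in which $L_t^+$ lies entirely above $L_t^-$ in the $z$-coordinate. A chord is {\bf mixed} if it runs from $L_t^-$ to $L_t^+$, and {\bf pure} otherwise. The action of a mixed chord is $\act(x)=\ell(x)-N$ for a fixed constant $N$.

All mixed chords point the same way. So a disk with one positive puncture has exactly one mixed negative puncture if the positive one is mixed, and none otherwise. In particular $\partial$ preserves the number of mixed letters in a word.

\subsection{The variation of lengths}

Let $h_t\colon L_t\to\R$ be the value of $\alpha$ on the velocity of the isotopy. The endpoints $q_\pm(t)$ of a smooth family of chords have the same projection to $P$, and $\alpha$ vanishes on $TL_t$. Therefore
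\begin{equation}\label{eq:speed}
\dot\ell=dz(\dot q_+)-dz(\dot q_-)=\alpha(\dot q_+)-\alpha(\dot q_-)=h_t(q_+)-h_t(q_-).
\end{equation}
Given constants $E,\eta>0$, define
\begin{align*}
m(t)&=-\eta+\int_0^t\Big(\min_{L_s^+}h_s-\max_{L_s^-}h_s\Big)ds,\\
M(t)&=\eta+\int_0^t\Big(\max_{L_s^+}h_s-\min_{L_s^-}h_s\Big)ds,\qquad r(t)=E-M(t)+m(t).
\end{align*}
Then $r$ is non-increasing, and \eqref{eq:speed} gives
\begin{equation}\label{eq:speeds}
\dot m\le\dot\act(x)\le\dot M\quad\text{for $x$ mixed},\qquad \dot\ell(c)\ge\dot r\quad\text{for $c$ pure}.
\end{equation}

\subsection{Bifurcations of the DGA}\label{sec:bifurcation}

We recall the invariance proof of Ekholm, Etnyre and Sullivan. See \cite{EES05}, in particular the proof of Lemma 2.13, and see \cite{EES05o} for signs and \cite[Section 2.4]{EES07} for general $P$.

After a small perturbation, and for a suitable path of almost complex structures, the isotopy is {\bf generic} in the following sense. Away from finitely many singular times in $(0,1)$, the chords vary smoothly and the DGA is constant. At a singular time there is either a handle-slide disk, or a birth/death of two chords $a,b$. In the second case, stabilize the smaller DGA by adjoining generators $a,b$ with $\partial a=b$. The DGAs on the two sides are then related by a graded isomorphism $\Phi$, which is a composition of elementary maps. Each of these changes one generator $c$ into a unit multiple of $c$ plus a combination of words not containing $c$. Every such word is
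\begin{itemize}
\item the word of negative punctures of a handle-slide disk with positive puncture $c$; or
\item a word of $\partial a$, where $c=b$; or
\item a word of $\partial c$ in which one letter $b$ has been replaced by $a$.
\end{itemize}

Give every generator its limiting length at the singular time. Then $\ell(a)=\ell(b)$, and $a,b$ are both pure or both mixed. By Stokes' theorem and induction on the elementary maps,
\begin{equation}\label{eq:filtered}
\text{$\Phi$ and $\Phi^{-1}$ do not increase length, and preserve the number of mixed letters.}
\end{equation}
The perturbed Legendrians are one-jet graphs of a $C^1$-small family of functions, up to reparametrizing time and inserting pauses. So the perturbation changes $m(1)$ and $M(1)$ arbitrarily little.

\subsection{Linearizing below an action level}

Let $C$ be the filtered space spanned by the mixed chords. An {\bf $r$-augmentation} is a graded unital algebra map $\varepsilon$ from the algebra of pure chords to $\kk$, such that $\varepsilon(\partial c)=0$ whenever $\ell(c)<r$. On words $vxw$ whose only mixed letter is $x$, define
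\[
\pi_\varepsilon(vxw)=\varepsilon(v)\varepsilon(w)\,x.
\]
Put $d_\varepsilon=\pi_\varepsilon\partial|_C$. This is a filtered endomorphism of $C$ of degree $-1$.

\begin{lma}\label{lma:linearize}
Let $\varepsilon$ be an $r$-augmentation of $\A$.
\begin{enumerate}
\item We have $d_\varepsilon^2\equiv_r0$.
\item Let $\Phi\colon\A'\to\A$ be a graded DGA isomorphism satisfying \eqref{eq:filtered}. Then $\varepsilon'=\varepsilon\Phi$ is an $r$-augmentation, and $\varphi=\pi_\varepsilon\Phi|_{C'}$ is a change of basis from $(C',d_{\varepsilon'})$ to $(C,d_\varepsilon)$ as in Proposition \ref{prp:model}.
\end{enumerate}
\end{lma}

\begin{proof}
The Leibniz rule gives
\[
(\pi_\varepsilon\partial-d_\varepsilon\pi_\varepsilon)(vxw)=\big(\varepsilon(\partial v)\varepsilon(w)\pm\varepsilon(v)\varepsilon(\partial w)\big)\,x,
\]
which vanishes unless $\ell(v)+\ell(w)\ge r$. So $\pi_\varepsilon\partial F\equiv_rd_\varepsilon\pi_\varepsilon F$ for any linear map $F$ that sends mixed chords to combinations of such words without increasing length.

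Taking $F=\partial$ proves (1). For (2), if $\ell(c)<r$ then all letters of $\Phi c$ are shorter than $r$, and so $\varepsilon'(\partial c)=\varepsilon(\partial\Phi c)=0$. We have $\pi_\varepsilon\Phi=\varphi\pi_{\varepsilon'}$. Hence $\varphi$ has the filtered inverse $\pi_{\varepsilon'}\Phi^{-1}|_C$, and taking $F=\Phi$ gives
\[
\varphi d_{\varepsilon'}=\pi_\varepsilon\Phi\partial=\pi_\varepsilon\partial\Phi\equiv_rd_\varepsilon\varphi.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:persist}
Let $L_t$ be generic, with $r(1)>0$. Suppose that $L_0$ has an $r(0)$-augmentation $\varepsilon$ for which $(C,d_\varepsilon)$ has a model with parameters $m(0),M(0),r(0)$ and defect at most $\delta$. Then $L_1$ has at least $\dim V-\delta$ mixed chords with action in $[m(1),M(1)]$.
\end{prp}

\begin{proof}
We show that the hypothesis at time $0$ propagates to every time $t$, and then apply Lemma \ref{lma:count} at $t=1$.

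Between singular times, keep $\varepsilon$. It remains an $r(t)$-augmentation by \eqref{eq:speeds}, which also shows that $(C,d_\varepsilon)$ undergoes a motion in the sense of Proposition \ref{prp:model}.

At a singular time, the isomorphism $\Phi$ induces a change of basis by Lemma \ref{lma:linearize}. Adding or removing a mixed pair with $\partial a=b$ is a birth or a death. When a pure pair is added or removed, we extend $\varepsilon$ by zero or restrict it, and $(C,d_\varepsilon)$ does not change.
\end{proof}

\subsection{The two-copy}\label{sec:twocopy}

Take a generic Morse function $f$ on $\Lambda$ with one local minimum and one local maximum on each component. Write $\Lambda_f$ for its one-jet graph in a standard neighborhood of $\Lambda$. Let $L_0^-=\Lambda$, and let $L_0^+$ be the translate of $\Lambda_f$ by a large $N$ in the $z$-direction. We recall what \cite[Section 3]{Duality} proves about this link, once $f$ has been scaled to be sufficiently small.

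The DGAs of the two copies are canonically identified. The mixed chords are as follows, after a constant shift of their grading.
\begin{itemize}
\item Each critical point of $f$ gives a {\bf Morse chord}, with action near $0$ and degree equal to the Morse index.
\item Each chord $c$ of $\Lambda$ gives a chord $c^+$ with action near $\ell(c)$ and degree $|c|+1$, and a chord $c^-$ with action near $-\ell(c)$ and degree $n-1-|c|$.
\end{itemize}
Given $\eta>0$, we can make these actions, and the lengths of the pure chords of $L_0^+$, differ from their limiting values by less than $\eta$.

Extend the given augmentation of $\A^l(\Lambda)$ by zero on the longer chords, and use it on both copies. The result $\varepsilon$ is an $(l-\eta)$-augmentation. By \cite[Theorem 3.6 and (3.11)]{Duality}, rigid disks on the two-copy correspond to gradient flow lines, to disks on $\Lambda$, and to disks with a flow line attached. For $d=d_\varepsilon$ and a Morse chord $x$ of index $k$, this gives the following.
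\begin{itemize}
\item[(T1)] The entries of $d$ between Morse chords form the Morse complex of $f$.
\item[(T2)] If $\langle dc^+,x\rangle\neq0$, then $k\ge1$ and $\M^k(c)\neq\emptyset$. If $\langle dx,c^-\rangle\neq0$, then $k\le n-1$ and $\M^{n-k}(c)\neq\emptyset$.
\item[(T3)] If $\langle da^+,c^+\rangle\neq0$ or $\langle dc^-,a^-\rangle\neq0$, then $\M^1(a)\neq\emptyset$.
\end{itemize}
The values $k=0$ and $k=n$ excluded in (T2) receive contributions only from thin triangles. There is one triangle for each endpoint of $c$, following the flow line from that endpoint to the extremum of its component. The two triangles have weights $\pm\varepsilon(c)$ of opposite signs; see \cite[Theorem 5.5, Remark 5.6]{Duality} and \cite[Lemma 4.21]{CDGG}. They cancel, since $\varepsilon(c)=0$ unless both endpoints lie on the same component.

\subsection{The initial model and the end of the proof}

Write $\rho=\osc$. Choose $E\in(\rho,l)$ so that no chord of $\Lambda$ has length in $(\rho,E]$. Then take $\eta>0$ so small that
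\begin{itemize}
\item $\rho+4\eta<E<l-\eta$;
\item every chord of $\Lambda$ is longer than $2\eta$;
\item no sum of two chord lengths lies in $[l-3\eta,l)$, if $l$ is finite.
\end{itemize}

Let $L_t^-=\Lambda$, and let $L_t^+$ be the translate by $N$ of $\phi^t(\Lambda_{(1-t)f})$. For $N$ large it stays above $\Lambda$. The mixed chords of $L_1$ correspond to the chords between $\Lambda$ and $\phi^1(\Lambda)$, whose lengths are $|\act|$. They are transverse. So we can make the isotopy generic, keeping $L_0$ fixed, without changing their number or moving their actions by more than $\eta$. For $f$ and the perturbation small enough,
\[
m(1)\ge\int_0^1\min H_t\,dt-2\eta,\qquad M(1)\le\int_0^1\max H_t\,dt+2\eta.
\]
Hence $r(1)\ge E-\rho-4\eta>0$. Compact support gives $\min H_t\le0\le\max H_t$, so $[m(1),M(1)]\subset[-\rho-2\eta,\rho+2\eta]$.

At time zero the parameters are $(-\eta,\eta,E-2\eta)$, and $\varepsilon$ is an $r(0)$-augmentation. The window $W=(\eta-E,E-\eta)$ contains all Morse chords. It contains $c^\pm$ only if $\ell(c)<E$, and hence only if $\ell(c)\le\rho$.

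Let $D$ be the submatrix of $d$ on $C_W$, and let $V=\bigoplus_{k\in K}H_k(\Lambda;\kk)$. By (T1) we can choose $i\colon V\to C_W$ and $p\colon C_W\to V$ such that
\begin{itemize}
\item the image of $i$ consists of Morse cycles with indices in $K$;
\item $p$ vanishes on Morse boundaries, and on all generators other than the Morse chords with index in $K$;
\item $pi=\id_V$.
\end{itemize}
These maps form a model $X$, with $*=0$. Since $\rho<\sigma_k$ for $k\in K$, property (T2) gives $\langle Dc^+,x\rangle=\langle Dx,c^-\rangle=0$ for every Morse chord $x$ with index in $K$. The entries $\langle Dc^-,x\rangle$ and $\langle Dx,c^+\rangle$ vanish because their drop is negative. Thus $Di=0$ and $pD=0$, and
\[
R(X)=D\Pi D\oplus0.
\]

Suppose that $\langle D\Pi Dx,y\rangle\neq0$. Then $x$ and $y$ have degrees $k+1$ and $k-1$ for some $k\in K$, and this entry equals $\langle d^2x,y\rangle$. By Lemma \ref{lma:linearize}(1) its drop is at least $l-\eta>E$. As both actions lie in $W$, it follows that $\act(x)>\eta$ and $\act(y)<-\eta$. So $x=a^+$ and $y=e^-$, where
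\[
\ell(a),\ell(e)\le\rho,\qquad |a|=k,\qquad |e|=n-k,\qquad \ell(a)+\ell(e)\ge l-3\eta.
\]
By the choice of $\eta$, the last sum is at least $l$. Finally, the entry passes through some generator. According as this is of the form $c^+$, a Morse chord of index $j$, or of the form $c^-$, properties (T2) and (T3) show that $\M^1(a)$, $\M^j(a)$ with $j\ge1$, or $\M^1(e)$ is nonempty. Hence $a$ is exceptional. So $R(X)$ has at most $\delta$ nonzero columns, and $X$ has defect at most $\delta$.

Proposition \ref{prp:persist} now gives at least $\dim V-\delta$ chords between $\Lambda$ and $\phi^1(\Lambda)$ of length at most $\rho+3\eta$. There are only finitely many chords, so letting $\eta\to0$ proves the theorem. \qed

\section{An example concerning the correction term}\label{sec:example}

Work over $\Z_2$. Take one pure generator $c$ of degree $1$ and length $10$. Take mixed generators $w,x,y,u$ of degrees $k+1,k,k,k-1$ and actions $5,0,-1,-6$. Set
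\[
\partial c=1,\qquad\partial w=y+cu,\qquad\partial y=u,\qquad\partial x=\partial u=0.
\]
Then $\partial^2=0$, and $\partial$ strictly decreases length. The pure algebra is augmented below $l=10$. The generator $x$ plays the role of a Morse class that meets no disk, so the bound without $\delta$ predicts a surviving mixed generator whenever the oscillation is less than $10$.

Perform the handle-slide $x\mapsto x+y$, after which $\partial x=u$. Then, for $0\le t\le6$, let
\[
\act(w)=5-\tfrac t2,\quad\act(x)=-\tfrac t2,\quad\act(y)=-1+\tfrac t2,\quad\act(u)=-6+\tfrac t2,\quad\ell(c)=10-t.
\]
These speeds are allowed by \eqref{eq:speed} with $h_t=0$ on the lower component and $|h_t|\le1/2$ on the upper one, which carries $c$. The differential strictly decreases length for $t<6$. At $t=6$ we have $\act(w)=\act(y)$ and $\act(x)=\act(u)$. The substitution $y\mapsto y+cu$, which does not increase length, exhibits the DGA as a double stabilization of the algebra generated by $c$. Both pairs die. Thus oscillation $6<l$ removes every mixed generator. This is consistent with Proposition \ref{prp:persist}: at the start $d^2w=u$, and the defect is $1$.

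The example locates the gap in \cite[Section 3.4]{DRS}. The argument there follows a chord that starts an infinite bar in two barcodes at once: one for a window reaching upwards from the chord, and one for a window reaching downwards. In the example, $x$ has this property until it crosses $y$ at $t=1$. Just after the crossing, the two complexes and their barcodes are
\[
\begin{array}{lll}
\text{upwards:}& dw=y,\ dx=dy=0,& [\act(y),\act(w)),\ [\act(x),\infty);\\[2pt]
\text{downwards:}& dx=dy=u,& [\act(u),\act(x)),\ [\act(y),\infty).
\end{array}
\]
Neither chord starts an infinite bar in both. Case (i) of that argument chooses the continuation using the upward window only. It takes both crossing chords to start bars in the downward window, whereas here one of them ends a bar.

The example is algebraic, and we do not know whether a Legendrian isotopy realizes it. So it does not disprove the bound without $\delta$. It does show that this bound cannot be deduced from the bifurcation analysis, the speed estimate \eqref{eq:speed} and the absence of disks at the Morse classes alone.

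\begin{thebibliography}{99}

\bibitem{Akaho} M.~Akaho, \emph{Symplectic displacement energy for exact Lagrangian immersions}, arXiv:1505.06560.

\bibitem{AsanoIke} T.~Asano and Y.~Ike, \emph{Sheaf quantization and intersection of rational Lagrangian immersions}, arXiv:2005.05088.

\bibitem{BarNatan} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007), 243--255.

\bibitem{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, arXiv:1712.09126. (Numbering as quoted in \cite{DRS}.)

\bibitem{Chekanov} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{Lifting} G.~Dimitroglou Rizell, \emph{Lifting pseudo-holomorphic polygons to the symplectisation of $P\times\R$ and applications}, Quantum Topol. 7 (2016), 29--105.

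\bibitem{DRS1} G.~Dimitroglou Rizell and M.~G.~Sullivan, \emph{An energy-capacity inequality for Legendrian submanifolds}, arXiv:1608.06232.

\bibitem{DRS} G.~Dimitroglou Rizell and M.~G.~Sullivan, \emph{The persistence of the Chekanov--Eliashberg algebra}, Selecta Math. 26 (2020). (We refer to the text of arXiv:1810.10473.)

\bibitem{DRS3} G.~Dimitroglou Rizell and M.~G.~Sullivan, \emph{The persistence of a relative Rabinowitz-Floer complex}, arXiv:2111.11975.

\bibitem{Duality} T.~Ekholm, J.~Etnyre and J.~Sabloff, \emph{A duality exact sequence for Legendrian contact homology}, Duke Math. J. 150 (2009), 1--75.

\bibitem{EES05} T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{The contact homology of Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. 71 (2005), 177--305.

\bibitem{EES05o} T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{Orientations in Legendrian contact homology and exact Lagrangian immersions}, Internat. J. Math. 16 (2005), 453--532.

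\bibitem{EES07} T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{Legendrian contact homology in $P\times\R$}, Trans. Amer. Math. Soc. 359 (2007), 3301--3335.

\bibitem{Li} W.~Li, \emph{Estimating Reeb chords using microlocal sheaf theory}, arXiv:2106.04079.

\bibitem{Oh} Y.-G.~Oh, \emph{Geometry and analysis of contact instantons and entanglement of Legendrian links I}, preprint, 2021.

\end{thebibliography}

\end{document}
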